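\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\enc}[1]{\langle #1\rangle}
\newcommand{\tick}{\mathsf{tick}}

\begin{document}
\title{The Complexity of Model Checking Linear Dynamical Systems under Floating-point Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Complexity of Model Checking under Floating-point Rounding}
\institute{}
\maketitle

\begin{abstract}
A floating-point linear dynamical system repeatedly multiplies a vector by a matrix and rounds each entry to a fixed number of significant digits, with no bound on exponents. Lefaucheux, Ouaknine, Purser and Sharifi proved that $\omega$-regular model checking against semialgebraic predicates is decidable for non-negative systems, and left its complexity open.

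We show that this problem is PSPACE-complete, and we then remove the condition on signs. The problem is also PSPACE-complete for triangular matrices and for an open set of matrices of full measure. It is decidable, and EXPSPACE-complete, for systems in which no exact cancellation occurs.

Two of these boundaries are sharp. One non-zero entry above the diagonal of a triangular matrix, or one negative entry in an otherwise non-negative system, suffices for undecidability.
\end{abstract}

\section{Introduction}

A linear loop updates its variables by a fixed linear map, as in the following program:
\begin{verbatim}
x = 1, y = 2, z = 5
while x*y < z*z:
    (x, y, z) = (1.5*x, 0.3*x - 2*y, y + 0.9*z)
\end{verbatim}
We would like to know whether the guard ever fails or, more generally, whether the sequence of values satisfies a temporal property. In exact arithmetic such questions contain the open Skolem and Positivity problems.

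A computer, however, rounds. Lefaucheux, Ouaknine, Purser and Sharifi~\cite{LOPS} model this by a linear dynamical system (LDS) whose entries are rounded after each step to a mantissa of fixed length and an unbounded exponent. They prove that point-to-point reachability is undecidable in general, and that model checking is decidable for non-negative systems. They leave open both upper and lower complexity bounds. Their decidability theorem also does not cover a loop such as the one above, which has a negative coefficient.

\subsection*{Our results}

We determine the complexity of the non-negative case and extend decidability to matrices with arbitrary signs. A system is \emph{cancellation-free} if, along its orbit, no non-empty set of non-zero terms in an update adds up to exactly zero. A matrix is \emph{generic} if no such partial sum can ever be zero or a breakpoint of the rounding. Within each pattern of zero entries, the generic matrices form an open set of full measure. Non-negative systems and generic matrices are special cases of cancellation-free systems. Precise definitions are in Section~\ref{sec:prelim}.

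\begin{theorem}\label{thm:main}
Model checking LDS under floating-point rounding, against B\"uchi automata or LTL formulas over semialgebraic predicates, is
\begin{enumerate}
\item[(a)] PSPACE-complete for non-negative systems;
\item[(b)] PSPACE-complete for generic matrices and for triangular matrices, with no condition on signs;
\item[(c)] EXPSPACE-complete for cancellation-free systems.
\end{enumerate}
\end{theorem}

The theorem holds in every base, for the rounding of~\cite{LOPS} and for all IEEE~754 rounding modes. The upper bounds allow the precision to be part of the input, in unary. For non-negative systems and for generic matrices, point-to-point reachability is already PSPACE-hard at every fixed precision. In (c), reaching a half-space is already EXPSPACE-hard at every fixed precision. As usual, decidability extends to specifications in monadic second-order logic.

Thus undecidability requires exact cancellation, and it is confined to a closed set of matrices of measure zero in each zero pattern. It nevertheless begins right next to the triangular and non-negative classes.

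\begin{theorem}\label{thm:undec}
Consider rounding to nearest in base $10$, with ties away from zero.
\begin{enumerate}
\item[(a)] For every sufficiently large precision there is a matrix $M$, lower triangular except for one entry, for which it is undecidable, given the initial vector, whether the last coordinate ever vanishes.
\item[(b)] At precision $1$, point-to-point reachability is undecidable for systems $(M,x)$ with exactly one negative entry. This entry can be required to lie in $M$, or to lie in $x$.
\end{enumerate}
\end{theorem}

In particular, ``non-negative'' in the theorem of~\cite{LOPS} must be read as applying to the initial vector as well as to the matrix.

We leave two questions open. Our lower bound for triangular matrices uses LTL and growing precision, and we do not settle that case at fixed precision. Nor do we determine the complexity when the precision is written in binary.

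\subsection*{Related work}

The closest work is~\cite{LOPS}. We take from it the notion of pseudo-periodicity, the plan of treating one strongly connected component at a time, and the idea of comparing magnitudes by adding and then subtracting a number. That proof bounds the gaps between the components feeding a given one by finiteness alone, and these gaps enter its count of states. To obtain polynomial space we show instead that each component multiplies the period by a factor independent of the components before it.

Baier et al.~\cite{Baier} prove PSPACE-completeness of reachability for hyperbolic systems under fixed-point rounding. Our lower bounds adapt their use of rounded sums as Boolean gates that survive perturbation, and their use of cyclic copies of the variables. Alsmann and Lange~\cite{AL} obtain PSPACE-completeness results for state space models in fixed-width arithmetic, where the state space is finite.

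For exact arithmetic, see the survey~\cite{KKOW}, the work~\cite{HFG} on triangular loops, and~\cite{AAOW} for the hardness of the non-negative case. A rounded non-negative update resembles the monotone homogeneous maps of nonlinear Perron--Frobenius theory~\cite{GG}, but it is discontinuous and commutes only with powers of the base.

Our reductions also use Conway's encoding of counter machines by fractions~\cite{Conway}, an LTL encoding of quantified Boolean formulas in the style of Markey and Schnoebelen~\cite{MS}, and repeated squaring in the spirit of Lipton~\cite{Lipton}.

\paragraph*{Organisation}
Section~\ref{sec:prelim} fixes the definitions and Section~\ref{sec:undec} proves Theorem~\ref{thm:undec}. Section~\ref{sec:orbits} bounds the periods of orbits. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the upper and lower bounds of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

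\subsection{Linear dynamical systems and rounding functions}

Fix a base $b\ge2$. The \emph{floats} of precision $p\ge1$ are
\[\F=\{0\}\cup\{\pm mb^e : m,e\in\Z,\ b^{p-1}\le m<b^p\}.\]
The \emph{grid} $\Gamma\supseteq\F$ is obtained by dividing each gap between consecutive floats into $2b$ equal parts.

\begin{definition}
A \emph{rounding function} is a map $[\cdot]:\mathbb{R}\to\F$ that is non-decreasing, fixes every float, satisfies $[bz]=b[z]$, and is constant on every interval disjoint from $\Gamma$.
\end{definition}

It follows that rounding preserves signs and that $|z|/b\le|[z]|\le b|z|$. The definition covers the IEEE~754 modes with unbounded exponents, and rounding to nearest on the basis of $p+1$ digits as in~\cite{LOPS}. We fix a rounding function for each $p$, computable in time polynomial in $p$ and the size of the argument.

An LDS is a pair $(M,x)\in\Q^{d\times d}\times\Q^d$. Put $F(z)=[Mz]$, where $Mz$ is computed exactly and then rounded entrywise. The \emph{orbit} is given by $x(0)=[x]$ and $x(t+1)=F(x(t))$. We write $z_V$ for the restriction of $z$ to a set $V$ of coordinates. The largest and smallest modulus of an entry of $z$ are $\|z\|$ and $\min|z|$.

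\subsection{Model checking}

A \emph{target} is a Boolean combination of polynomial inequalities. Polynomials are lists of monomials, with integer coefficients and exponents in binary. Given finitely many targets, the letter $w_t$ of the \emph{characteristic word} $w_0w_1\cdots$ is the set of targets containing $x(t)$.

\begin{problem}[Model checking]
Given $(M,x)$ in binary, $p$ in unary, targets, and a nondeterministic B\"uchi automaton or LTL formula, decide whether the characteristic word satisfies the specification.
\end{problem}

We write $\sigma$ for the size of the input. \emph{Point-to-point reachability} asks whether a given vector occurs in the orbit.

\subsection{Classes of systems}

The system is \emph{non-negative} if $M$ and $x$ are. It is \emph{triangular} if $M_{ij}=0$ for $j>i$. A \emph{partial sum} at $z\in\F^d$ is a number $\sum_{j\in J}M_{ij}z_j$, where $i$ is a row and $J$ is a non-empty set of indices with $M_{ij}z_j\ne0$.

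\begin{definition}
The system is \emph{cancellation-free} if no partial sum at any $x(t)$ is zero. A row of $M$ is \emph{generic} if none of its partial sums, at any $z\in\F^d$, lies in $\Gamma$. The matrix is generic if all its rows are.
\end{definition}

In Theorem~\ref{thm:main}, membership of the input in the class is taken as a promise.

\begin{proposition}\label{prop:generic}
Among the real matrices with a given set of non-zero positions, the generic ones form an open set of full measure. A row is generic if its non-zero entries, in lowest terms, have distinct prime denominators exceeding $2b^p$.
\end{proposition}
\begin{proof}
The non-generic matrices lie in countably many hyperplanes. Take a convergent sequence of them, each with a witness $\sum_{j\in J}M_{ij}z_j=g\in\Gamma$, scaled so that $1\le\|z_J\|<b$. The sets $\F$ and $\Gamma$ are closed. Along a subsequence, $i$ and $J$ are constant and $z_J$ and $g$ converge, with $z_J$ tending to a non-zero vector. This gives a witness for the limit matrix.

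For the second claim, a partial sum has $q$-adic valuation $-1$ for each prime denominator $q$ involved, whereas $\Gamma\subseteq\Z[1/(2b)]$.\qed
\end{proof}

\section{Undecidability of almost triangular and almost non-negative systems}\label{sec:undec}

In this section $b=10$ and rounding is to nearest. For Theorem~\ref{thm:undec}(a) we use a triangular system as a clock that drives one $2\times2$ block.

\begin{lemma}\label{lem:clock}
For each $p$ there are integers $k\ge1$ and $T\ge10^{p-1}$ with the following property. Take finitely many sequences $w:\Z\to\Q$, each satisfying $w(t+T)=10^\rho w(t)$ for some $\rho\equiv k\pmod T$. Then some triangular matrix has a rounded orbit $(z(t))_{t\in\Z}$ such that each $w(t)$ is a fixed rational linear form in $z(t)$.
\end{lemma}
\begin{proof}
Let $\gamma=1+10^{1-p}$ and $g(z)=[\gamma z]$. The gap above a positive number $z$ has length at most $10^{1-p}z$, so $z<g(z)\le\gamma^2z$ for positive floats. There are finitely many mantissas, so $g^T(z_0)=10^kz_0$ for some float $z_0>0$ and some $T,k\ge1$. Take $T$ minimal for this $z_0$. From $10\le\gamma^{2T}$ we get $T\ge10^{p-1}$.

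Let $s=\gcd(k,T)$. The non-decreasing map $10^{-k/s}g^{T/s}$ has $z_0$ as a periodic point, hence as a fixed point. By minimality, $s=1$.

For $\rho=k+jT$ put $z_\rho(t)=10^{jt}g^t(z_0)$, extended to $t<0$ by the relation $z_\rho(t+T)=10^\rho z_\rho(t)$. Then $z_\rho(t+1)=[10^j\gamma z_\rho(t)]$. Hence $z_\rho(t),\dots,z_\rho(t-T+1)$ are the coordinates of a triangular system, in which each later coordinate copies the previous one.

The rational sequences with $w(t+T)=10^\rho w(t)$ form a space of dimension $T$ over $\Q$, on which the shift satisfies $\xi^T-10^\rho=0$. This polynomial is irreducible: as $\gcd(\rho,T)=1$, its root $10^{\rho/T}$ generates $\Q(10^{1/T})$, which has degree $T$ by Eisenstein's criterion. So the $T$ shifts of the non-zero sequence $z_\rho$ are a basis. Take one such triangular system for each $\rho$ needed.\qed
\end{proof}

For $\theta\in\Z$ let $u_\theta=10^\theta(10^{p-1}-0.52)$ and $v_\theta=10^\theta(10^{p-1}-0.5)$.

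\begin{lemma}\label{lem:gate}
Let $Y$ be $0$ or $\pm10^e$, and let $X=[Y+u_\theta]$.
\begin{enumerate}
\item If $Y=0$ or $e\le\theta-3$, then $X=v_\theta$.
\item If $Y=10^\theta$, then $Y-2X+2v_\theta=0$.
\item If $e\ge\theta+2p+1$, then $[Y-2X+2v_\theta]=-Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Scale so that $\theta=0$. Floats are $0.1$ apart just below $10^{p-1}$ and $1$ apart just above it. This gives case~1, and in case~2 it gives $X=[10^{p-1}+0.48]=10^{p-1}$. In case~3, both $u_0$ and $2v_0$ are less than $0.02$ times either gap adjacent to $10^e$. So $X=Y$ and $[-Y+2v_0]=-Y$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:undec}(a)]
Fix a two-counter machine whose halting from given counter values is undecidable~\cite{Minsky}. We may assume that each instruction is an increment or a combined zero test and decrement, and that none jumps to itself. Let $\ell$ be the number of branches of all instructions. Take any $p$ with $10^{p-1}>4\ell$, and take $k,T$ from Lemma~\ref{lem:clock}.

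\emph{Fractions.} Choose distinct primes congruent to $1$ modulo $T$: one prime $q_j$ for each state, primes $r_1,r_2$ for the counters, and a spare prime $r_0$. A configuration $(j,c_1,c_2)$ is coded by $q_jr_1^{c_1}r_2^{c_2}$ times any power of $r_0$. An increment gives a fraction $q_{j'}r_i/q_j$. A test gives fractions $q_{j'}/(q_jr_i)$ and $q_{j''}/q_j$ for its two branches.

Multiply these fractions by powers of $r_0$ so that all exceed $1$ and, in each test, the first is smaller than the second. Call them $f_1,\dots,f_\ell$. The machine is then simulated by the increasing sequence $n_0<n_1<\cdots$ in which $n_{j+1}$ is the least integer among $f_1n_j,\dots,f_\ell n_j$.

Let $f_0>1$ be a power of $r_0$ divided by the prime of the halting state. The machine halts if and only if some $f_0n_j$ is an integer, and $n_j$ is then the last term. Let $B$ be the product of the numerators of $f_0,\dots,f_\ell$, and let $A_i=B/f_i$. These are integers congruent to $1$ modulo $T$. Choose $\Delta\ge4p+2$ with $\Delta\equiv-k\pmod T$.

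\emph{The system.} Round $n$ consists of the times $nT,\dots,nT+T-1$. After the clock coordinates come three more:
\begin{align*}
X(t+1)&=[\,Y(t)+u_{\theta(t)}\,],\\
Y(t+1)&=[\,Y(t)-2X(t)+2v_{\theta(t-1)}+s(t)\,],\\
Z(t+1)&=[\,Y(t)-h(t)\,].
\end{align*}
In round $n$ the driving sequences are as follows.
\begin{itemize}
\item For $1\le i\le\ell$, set $\theta=-\Delta A_in$ at step $4i-4$ and $\theta=-\Delta A_in+2p+1$ at step $4i-2$. All other steps are \emph{idle} and have $\theta=kn+3$.
\item Set $s=10^{-\Delta Bn}$ at step $T-1$, and $s=0$ at the other steps.
\item Set $h=10^{-\Delta A_0n}$ at step $0$, and a third of this at the other steps.
\end{itemize}
Each driving term is a finite sum of sequences as in Lemma~\ref{lem:clock}, so it is a linear form in the clock. The only entry above the diagonal is the coefficient of $Y$ in the row of $X$. The matrix does not depend on $n_0$. We start at time $t=(n_0+1)T$, with $X=v_{\theta(t-1)}$, $Y=10^{-\Delta Bn_0}$ and $Z=1$.

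\emph{Correctness.} We claim that at the start of round $n$ we have $Y=10^{-\Delta Bn_j}$, where $n_j$ is the last term below $n$.

Since $|Y|\le1$, case~1 of Lemma~\ref{lem:gate} applies at idle steps, and makes the next term $-2X+2v$ vanish. A non-idle step $t$ follows an idle one, so $Y(t+1)=Y(t)$, and then Lemma~\ref{lem:gate} gives $Y(t+2)$.

Consider the two non-idle steps for $i$, acting on $Y=10^e$ with $e\in\Delta\Z$. If $e<-\Delta A_in$, neither changes $Y$. If $e>-\Delta A_in$, both change its sign. If $e=-\Delta A_in$, then $Y$ becomes zero, and it stays zero until step $T-1$.

So $Y$ is erased in round $n$ exactly when $n=f_in_j$ for some $i\ge1$, that is, when $n=n_{j+1}$. In that case step $T-1$ sets $Y=10^{-\Delta Bn}$. Otherwise $s\le10^{-\Delta}Y$, and $s$ is lost in the rounding. This proves the claim.

A third of a power of ten is not a float. Hence $Z$ vanishes at some time if and only if $A_0n=Bn_j$ at the start of some round $n$. This happens exactly when the machine halts.\qed
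\end{proof}

\begin{proof}[of Theorem~\ref{thm:undec}(b)]
By~\cite[Theorem~1]{LOPS} and its proof, point-to-point reachability is undecidable at precision $1$ for this rounding. Given an instance, write $M=M^+-M^-$ and $x=x^+-x^-$ with non-negative parts. Consider the non-negative update
\begin{align*}
y&\leftarrow[M^+y+M^-y'+x^+s+x^-s'], & s&\leftarrow0,\\
y'&\leftarrow[M^-y+M^+y'+x^-s+x^+s'], & s'&\leftarrow0,
\end{align*}
started from $(y,y',s,s')=(0,0,1,-1)$. The rounding is an odd function, so the state at time $t+1$ is $(x(t),-x(t),0,0)$. This handles a negative entry in the initial vector.

To move that entry into the matrix, add a coordinate $s''$. Start with $s''=1$ and all other coordinates zero, and use $s\leftarrow s''$, $s'\leftarrow-s''$ and $s''\leftarrow0$.\qed
\end{proof}

\section{Pseudo-periodic orbits with bounded periods}\label{sec:orbits}

\begin{definition}
A sequence is \emph{geometric}, with \emph{rate} $\alpha\in\Z$, if it has the form $n\mapsto b^{\alpha n}z$. A sequence of vectors is \emph{$(N,T)$-pseudo-periodic} if, for every $t\ge N$, each coordinate is geometric along $t+T\N$.
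\end{definition}

The rate may depend on the coordinate and on $t\bmod T$. The property is preserved on increasing $N$ or replacing $T$ by a multiple.

\begin{theorem}\label{thm:orbits}
The orbit is $(N,T)$-pseudo-periodic with $N,T\le2^{\sigma^{O(1)}}$ if the system is non-negative, generic or triangular. It is so with $N,T\le2^{2^{\sigma^{O(1)}}}$ if the system is cancellation-free.
\end{theorem}

\subsection{Separation of scales}

Let $D$ be a common denominator of the entries of $M$, and let $H\ge1$ bound their moduli. Choose an integer $L=\sigma^{O(1)}$ such that $b^{L-2}\ge4dHD^2b^{2p+1}$ and the non-zero entries of $x(0)$ have modulus in $[b^{-L},b^L]$. In this subsection a \emph{sum} is an expression $\sum a_jz_j$ with at most $d$ terms, where the $a_j$ are entries of $M$ and the $z_j$ are floats.

\begin{lemma}\label{lem:sum}
Let $c$ be a sum whose non-zero $z_j$ have modulus in $[A,B]$. Then $|c|\le b^{L-2}B$. If $c\ne0$, then $c$ is at distance at least $b^{2-L}A$ from $\Gamma\setminus\{c\}$, and in particular from $0$.
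\end{lemma}
\begin{proof}
The first bound is clear. Let $e$ be least with $b^e>Ab^{-p}$. Each $z_j$ is an integer multiple of $b^e$, so $c$ is an integer multiple of $b^e/D$. Hence $|c|>A/(Db^p)$ if $c\neq0$. This deals with grid points of modulus below $|c|/2$.

Let $e'\le e$ be least with $b^{e'}>A/(2Db^{2p})$. The remaining grid points are integer multiples of $b^{e'}/(2b)$. Their differences from $c$ are therefore integer multiples of $b^{e'}/(2bD)$, which exceeds $A/(4D^2b^{2p+1})$.\qed
\end{proof}

Give each member $z_j$ of a finite family of floats an integer \emph{label} $\theta_j$. The non-zero members with label $\mu$ form \emph{layer} $\mu$, and $A_\mu,B_\mu$ denote their least and greatest moduli. The family is \emph{$h$-separated} if $A_\mu\ge b^hB_\nu$ for all non-empty layers $\mu>\nu$. A \emph{computation of depth $s$} has $s$ rounds, each of which adds to the family some rounded sums of its current members.

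The next lemma says that widening the gaps between layers commutes with a computation.

\begin{lemma}\label{lem:sep}
Run a computation of depth $s$ on a $2Ls$-separated family $(z_j)$. Each value $v$ obtained has a label $\mu$ such that, for all $n\in\N$, the same computation on $(b^{n\theta_j}z_j)$ yields $b^{n\mu}v$ in place of $v$. If $v\ne0$, then
\[b^{-Ls}A_\mu\le|v|\le b^{Ls}B_\mu.\]
For a single non-zero sum, $\mu$ is the highest layer whose terms do not add up to zero.
\end{lemma}
\begin{proof}
Consider one sum over a $2L$-separated family, and let $c_\mu$ be the total of its terms in layer $\mu$. If all $c_\mu$ vanish, the sum is zero for every $n$. Otherwise take the largest $\mu$ with $c_\mu\ne0$. The scaled sum is $b^{n\mu}(c_\mu+r(n))$, where $r(n)$ comes from the lower layers.

By Lemma~\ref{lem:sum}, $|r(n)|\le b^{-L-2}A_\mu$. This is less than half the distance from $c_\mu$ to $\Gamma\setminus\{c_\mu\}$. The same estimate, applied to the next layer with non-zero total, shows that the sign of $r(n)$ does not depend on $n$. Hence $[c_\mu+r(n)]$ does not depend on $n$. Its modulus lies between $|c_\mu|/(2b)$ and $2b|c_\mu|$, and so in $[b^{-L}A_\mu,b^LB_\mu]$.

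Adding such values to their layers reduces the separation by at most $2L$ per round. The lemma follows by induction on $s$.\qed
\end{proof}

Using a single layer, we see that the non-zero entries of $x(t)$ have modulus in $[b^{-L(t+1)},b^{L(t+1)}]$.

Suppose next that no partial sum at $z$ is zero. Sort the non-zero $z_j$ with $M_{ij}\ne0$ by decreasing modulus, and cut the list into two layers at the first ratio of at least $b^{2L}$, if there is one. The top layer has non-zero total, so Lemma~\ref{lem:sep} gives $|F(z)_i|\ge b^{-2dL}\max_{M_{ij}\ne0}|z_j|$. Everything above remains true when $L$ increases. We replace $L$ by $2dL$, so that for such $z$
\begin{equation}\label{eq:step}
b^{-L}\max_{M_{ij}\ne0}|z_j|\ \le\ |F(z)_i|\ \le\ b^{L}\max_{M_{ij}\ne0}|z_j|.
\end{equation}

We shall sample the orbit every $P$ steps, for various $P\geq1$. Write
\[G=F^P,\qquad K=PL,\qquad y(k)=x(kP).\]
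The non-zero entries of $y(k)$ have modulus in $[b^{-K(k+1)},b^{K(k+1)}]$. This has two consequences for non-zero entries of $y(0),\dots,y(k)$ that continue geometrically with step $T$. Their rates have modulus at most $KT$. Moreover, when labelled by their rates, they become and remain $h$-separated after $2K(k+1)+h$ periods. We refer to the latter as \emph{waiting}.

\begin{lemma}\label{lem:phase}
Let $V\subseteq V'$ be such that $G(z)_{V'}$ depends only on $z_V$. If $y_V$ is geometric along $k+T\N$, then $y_{V'}$ is $(N',T)$-pseudo-periodic with $N'=O(KT(k+T))$.
\end{lemma}
\begin{proof}
Wait until $y_V$ is $2KT$-separated. Then apply Lemma~\ref{lem:sep} to the computation of $G,G^2,\dots,G^T$.\qed
\end{proof}

\subsection{Pseudo-periodicity of cancellation-free systems}

Assume that the system is cancellation-free. The graph of $M$ has an edge $j\to i$ when $M_{ij}\ne0$. There are $2^{d^2}$ Boolean $d\times d$ matrices, so the adjacency matrix has an idempotent power with exponent at most $2^{d^2}$. Let $P$ be this exponent or a multiple of it.

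Write $j\leadsto i$ if there is a walk of length $P$ from $j$ to $i$. This relation is transitive and does not depend on the multiple chosen. By~\eqref{eq:step},
\begin{equation}\label{eq:G}
b^{-K}\max_{j\leadsto i}|y_j(k)|\ \le\ |y_i(k+1)|\ \le\ b^{K}\max_{j\leadsto i}|y_j(k)|.
\end{equation}
By idempotence, the support of $y(k)$ is the same for all $k\ge1$.

Let $C$ be a strongly connected component of $\leadsto$, and let $U$ be the set of its predecessors outside $C$. If $C$ is a single vertex without a loop, Lemma~\ref{lem:phase} applies with $V=U$ and $V'=U\cup C$. Otherwise every vertex of $C$ has exactly $U\cup C$ as its set of predecessors. We consider this second case, and assume that $y_C(1)\ne0$, since otherwise $y_C$ is always zero.

By~\eqref{eq:G}, for $k\ge1$ the moduli of the entries of $y_C(k)$ are within a factor $b^{2K}$ of each other. The \emph{shape} of $y_C(k)$ is its class under multiplication by powers of $b$. The number of shapes is at most
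\[E=\bigl(2b^p(4K+3)\bigr)^d.\]

\begin{definition}
Step $k$ is \emph{dominant} if $\min|y_C(k)|\ge b^{3K}\|y_U(k)\|$. The component $C$ is \emph{insensitive from $N$} if, for all dominant $k,k'\ge N$ and all $\kappa\in\Z$,
\[y_C(k')=b^\kappa y_C(k)\quad\Longrightarrow\quad y_C(k'+1)=b^\kappa y_C(k+1).\]
\end{definition}

Insensitivity is not automatic. When a sum falls exactly on a breakpoint, an arbitrarily small term decides the rounding by its sign. This effect accounts for the gap between PSPACE and EXPSPACE in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:insens}
\begin{enumerate}
\item[(a)] If the system is non-negative or generic, $C$ is insensitive from $1$.
\item[(b)] If $y_U$ is $(N,1)$-pseudo-periodic with $N\ge1$, then $C$ is insensitive from some $N'=O(KN)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Set the coordinates outside $U\cup C$ to zero, and scale $y(k')$ by $b^{-\kappa}$. We obtain two vectors with the same support that agree on $C$. Their entries on $U$ have modulus at most $b^{-3K}A$, where $A=\min|y_C(k)|$.

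Apply $F$ to both vectors $P$ times. Call a value at step $s$ \emph{major} if its coordinate is reached from $C$ by a walk of length $s$. By~\eqref{eq:step}, major values have modulus at least $b^{-Ls}A$, and the others at most $b^{Ls-3K}A$. We show by induction on $s$ that the major values of the two computations agree.

A new major value is $[c+r]$, where $c\neq0$ collects the major terms and is the same in both computations. By Lemma~\ref{lem:sum}, $|r|$ is less than the distance from $c$ to $\Gamma\setminus\{c\}$. In the generic case $c\notin\Gamma$, so $[c+r]=[c]$. In the non-negative case $r\ge0$, and whether $r=0$ depends only on the initial support. In both cases the two values agree. Finally, all values on $C$ at step $P$ are major.

(b) The claim is clear if $y_U(N)=0$. Otherwise wait until $y_U(N')$ is $3K$-separated by its rates $\alpha_j$, and let $\lambda$ be the highest of these. Let $k\ge N'$ be dominant. Write $y_C(k)=b^\nu w$, with $\nu$ maximal subject to $\min|w|\ge b^{3K}\|y_U(N')\|$. Then $\nu\ge(k-N')\lambda$.

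The family $(y_U(N'),w)$ is therefore $3K$-separated for the labels $(k-N')\alpha_j$ on $U$ and $\nu$ on $C$. Scaling it by these labels gives $y_{U\cup C}(k)$. Lemma~\ref{lem:sep} with $n=1$ yields
\[y_C(k+1)=b^\nu G(y_U(N'),w)_C.\]
Indeed, an output in a lower layer would have modulus at most $b^K\|y_U(k)\|$, contradicting~\eqref{eq:G}. The same formula holds for $k'$, with the same $w$ and with $\nu+\kappa$ in place of $\nu$.\qed
\end{proof}

The point of the next lemma is that $R$ does not depend on $N$ or $T$.

\begin{lemma}\label{lem:block}
Suppose that $y_U$ is $(N,T)$-pseudo-periodic and that $C$ is insensitive from $N\ge1$. Put $R=E(2KE+9K+1)$. Then $y_{U\cup C}$ is $(N',mT)$-pseudo-periodic for some $m\le R$ and $N'\le(KET)^{O(1)}N$.
\end{lemma}
\begin{proof}
If $y_U(N)=0$, every step from $N$ on is dominant, and a shape repeats within $E$ steps. This proves the lemma in that case, so assume $y_U(N)\ne0$.

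\emph{Normalisation.} Since $\|y_U(k+1)\|\le b^K\|y_U(k)\|$, the highest rate in $y_U$ cannot increase from one residue class modulo $T$ to the next. It therefore has the same value $\lambda$ in all classes. Wait until a time $N_1=O(KT(N+T))$ from which every $y_U(k)$ is $7KT$-separated by its rates. Put
\[a_k=\log_b\|y_U(k)\|-\lambda k/T,\qquad c_k=\log_b\|y_C(k)\|-\lambda k/T.\]
For $k\ge N_1$ the sequence $a_k$ has period $T$. Let $a$ be its maximum there. Increasing $N_1$ by less than $T$, we may assume that $a_{N_1}=a$. By~\eqref{eq:G} and $|\lambda|\le KT$,
\begin{equation}\label{eq:c}
|c_{k+1}-\max(c_k,a_k)|\le2K.
\end{equation}

\emph{Checkpoints.} Let $k_n=N_1+1+nT$ and $w_n=b^{-\lambda n}y_C(k_n)$. By~\eqref{eq:c}, $c_{k_n}\ge a-2K$. Writing $u=y_U(k_0)$, we deduce that $\min|w_n|\ge b^{-4K}\|u\|$. Label the entries of $u$ by their rates and those of $w_n$ by $\lambda$. This family is $3KT$-separated, so Lemma~\ref{lem:sep} applies to $G^T$.

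If an entry of $y_C(k_{n+1})$ had a label below $\lambda$, its modulus would be at most $b^{n\lambda-6KT}\|u\|$. But by~\eqref{eq:G} it is at least $b^{n\lambda-KT}\|u\|$. Hence
\[w_{n+1}=b^{-\lambda}G^T(u,w_n)_C,\]
so $w_n$ determines $w_{n+1}$, by a rule independent of $n$.

\emph{High runs.} Call $k\ge N_1$ \emph{high} if $c_k\ge a+5K$. High steps are dominant. Consider a maximal run of consecutive high steps, beginning at $k$. We claim that one of the following holds.
\begin{enumerate}
\item[(i)] The run is infinite, and $y_C$ is $(k+E,m)$-pseudo-periodic for some $m\le E$.
\item[(ii)] The run has length $O(ET(c_k-a+KE))$, and $c_j\le c_k+2KE$ throughout it.
\end{enumerate}
By~\eqref{eq:c}, the bound on $c_j$ holds for the first $E+1$ steps of the run. If the run has at least that many steps, two of them, say $k'$ and $k'+m$, satisfy $y_C(k'+m)=b^\kappa y_C(k')$ for some $\kappa$. Let $\delta=\kappa-\lambda m/T$. By insensitivity,
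\[y_C(j+m)=b^\kappa y_C(j)\quad\text{and}\quad c_{j+m}=c_j+\delta\]
for every $j\ge k'$ such that the steps $k,\dots,j+m-1$ are high. If $\delta\ge0$, the run never ends and (i) holds. Otherwise $\delta\le-1/T$, and (ii) holds.

\emph{Counting.} A run beginning at $N_1$ has $c_{N_1}-a\le2K(N_1+1)$. If it is infinite we are done by (i). Otherwise it ends by time $O(KET(N_1+E))$. Every later run begins with $c_k\le a+7K$, by~\eqref{eq:c}.

Consider the first $R+1$ checkpoints after the initial run, or after $N_1$ if there is no such run. If one of them lies in an infinite run, we are again done by (i). Otherwise they all satisfy
\[-2K\le c_{k_n}-a\le7K+2KE.\]
This leaves at most $2KE+9K+1$ possible vectors $w_n$ of each shape, so two of these $w_n$ coincide. Thus $y_{U\cup C}$ is geometric along $k_n+mT\N$ for one of these checkpoints and some $m\le R$. Lemma~\ref{lem:phase} completes the proof.\qed
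\end{proof}

\subsection{Pseudo-periodicity of triangular systems}

Here we take $P=1$ and allow cancellation. A coordinate can now drop to a much smaller scale. We show that, at a suitable phase, this adds only one state.

\begin{lemma}\label{lem:tri}
Let $M$ be triangular and let $U=\{1,\dots,i-1\}$. Suppose that $x_U$ is $(N,T)$-pseudo-periodic, with $N\ge1$ and $T$ even. Then $x_{U\cup\{i\}}$ is $(N',mT)$-pseudo-periodic for some $m\le2b^p$ and $N'\le(b^pLT)^{O(1)}N$.
\end{lemma}
\begin{proof}
Let $a=M_{ii}$. If $a=0$, use Lemma~\ref{lem:phase}. Otherwise, for $t\geq N$ write
\[x_i(t+1)=\Bigl[a\,x_i(t)+\sum_\mu c_\mu(t)\Bigr],\]
where $c_\mu(t)$ collects the terms $M_{ij}x_j(t)$ with $j\in U$ and rate $\mu$. If all $c_\mu(t)$ vanish, then $x_i(t+1)=[a\,x_i(t)]$, and the signed mantissa repeats within $2b^p$ steps. Otherwise let $\lambda$ be the largest $\mu$ for which some $c_\mu(t)$ is non-zero. Delete all terms of higher rate; this changes no sum.

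Put $h=5LT$. By waiting, choose $t_0=O(LT(N+T))$ such that $c:=c_\lambda(t_0)\ne0$ and such that the following family is $h$-separated by its rates: the entries of $x_U(t_0),\dots,x_U(t_0+T)$ with rate at most $\lambda$. Call this family the \emph{data}, and let $A=A_\lambda$ and $B=B_\lambda$. Put
\[t_n=t_0+nT,\qquad r_n=\sum_{\mu<\lambda}c_\mu(t_n),\qquad s_n=[r_n].\]
By Lemma~\ref{lem:sep}, $s_n$ is geometric and $|s_n|\le b^{n\lambda+L-h}A$.

\emph{States.} Let $W=\{\eta\in\F:|\eta|\ge b^{-3L}A\}\cup\{*\}$, ordered with $*$ between the negative and the positive elements. Put $\enc{\eta}_n=b^{n\lambda}\eta$ and $\enc{*}_n=s_n$. Each map $\enc{\cdot}_n$ is strictly increasing.

We claim that $[az+b^{n\lambda}c+r_n]\in\enc{W}_n$ for every float $z$. Let $z'=b^{-n\lambda}z$. If $az'+c=0$, the value is $s_n$. Otherwise $|az'+c|\ge b^{2-3L}A$. Indeed, if $|z'|<b^{-2L}A$ then $|az'|\le|c|/2$, and in the opposite case Lemma~\ref{lem:sum} applies directly. Adding $b^{-n\lambda}r_n$ and rounding loses a factor of at most $2b$, which proves the claim.

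\emph{Transitions.} Let $\Phi_n$ be the map, composed of $T$ updates, that takes a value of coordinate $i$ at time $t_n+1$ to its value at time $t_{n+1}+1$. By the claim, its image lies in $\enc{W}_{n+1}$. Define $\Psi:W\to W$ by $\Phi_0(\enc{w}_0)=\enc{\Psi(w)}_1$. We show that
\begin{equation}\label{eq:psi}
\Phi_n(\enc{w}_n)=\enc{\Psi(w)}_{n+1}\qquad\text{for all }n\in\N,\ w\in W.
\end{equation}
If $w\ne*$, add $w$ to layer $\lambda$ of the data. If $w=*$, compute $s_0$ from the data in one extra round. In both cases $h-3L\ge2L(T+1)$, so Lemma~\ref{lem:sep} gives $\Phi_n(\enc{w}_n)=b^{n\mu}v$, with $v$ and $\mu$ independent of $n$. Recall that $|\lambda|\le LT$ and $T\geq2$.
\begin{itemize}
\item If $v\ne0$ and $\mu=\lambda$, then $|v|\ge b^{-L(T+4)}A>|s_1|$. So $\Psi(w)=b^{-\lambda}v$, and~\eqref{eq:psi} holds.
\item Otherwise $|b^{n\mu}v|\le b^{n\lambda+L(T+1)-h}A<b^{(n+1)\lambda-3L}A$. So the value is $\enc{*}_{n+1}$ for every $n$, and~\eqref{eq:psi} holds again.
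\end{itemize}
Thus $x_i(t_n+1)=\enc{w_n}_n$, where $w_{n+1}=\Psi(w_n)$.

The $T$ updates in $\Phi_0$ are all non-decreasing or all non-increasing. As $T$ is even, $\Psi$ is non-decreasing, and so the sequence $(w_n)$ is monotone. Moreover,
\begin{equation}\label{eq:hom}
\Psi(b^\kappa\eta)=b^\kappa\Psi(\eta)\qquad\text{if }|\eta|\ge b^{3LT}B\text{ and }\kappa\in\N.
\end{equation}
To see this, apply Lemma~\ref{lem:sep} with label $1$ on $\eta$ and label $0$ on all the data. Since $a\ne0$, every value computed has label $1$. In particular $|\Phi_0(\eta)|\ge b^{2LT}B>|s_1|$.

\emph{Counting.} Let $B'=\max(b^{3LT}B,|w_0|)$, treating $*$ as $0$. There are $O(b^pL(t_0+T))$ elements of $W$ in $[-B',B']$. Within that many steps, the monotone sequence $(w_n)$ either becomes constant or leaves this interval for good. In the second case a mantissa repeats within $b^p$ further steps, and~\eqref{eq:hom} propagates the repetition. In both cases $x_i$ is geometric along $t_n+1+mT\N$ for some $n=O(b^pL(t_0+T))$ and $m\le b^p$. Apply Lemma~\ref{lem:phase}.\qed
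\end{proof}

\begin{proof}[of Theorem~\ref{thm:orbits}]
For triangular systems, start from $N=1$ and $T=2$, and apply Lemma~\ref{lem:tri} $d$ times. This gives $T\le2(2b^p)^d$ and $N\le(b^pLT)^{O(d)}$.

For non-negative or generic systems, take $P\le2^{d^2}$, so that $K,E,R\le2^{\sigma^{O(1)}}$. Treat the components of $\leadsto$ in topological order, keeping one pair $(N,T)$ for all those already treated. Lemmas~\ref{lem:phase}, \ref{lem:insens}(a) and~\ref{lem:block} give $T\le R^d$ and $N\le(KER^d)^{O(d)}$.

For general cancellation-free systems, use Lemma~\ref{lem:insens}(b) instead. To keep $T=1$, replace $P$ by $mP$ after each component. Each component then raises $\max(N,K,b^p)$ to a power $O(d)$, which gives a doubly exponential bound.

In the last two cases $x$ is geometric along $NP+TP\N$, and Lemma~\ref{lem:phase} with sampling step $1$ finishes the proof.\qed
\end{proof}

\section{Upper bounds for model checking}\label{sec:upper}

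Let $S\ge2^\sigma$ be an explicit bound on $N$ and $T$, as given by Theorem~\ref{thm:orbits}. The upper bounds of Theorem~\ref{thm:main} follow from an algorithm that uses space polynomial in $\log S$.

\begin{lemma}\label{lem:word}
The characteristic word has period $T$ from some position $N^*=S^{O(1)}$ on, where $N^*$ is computed from $S$. For $t\le S^{O(1)}$, the letter $w_t$ is computable in space polynomial in $\log S$.
\end{lemma}
\begin{proof}
Let $f$ be a polynomial occurring in a target. Let $\delta$ be its degree and $\|f\|_1$ the sum of the moduli of its coefficients. For $N\le t<N+T$, grouping monomials by rate gives
\[f(x(t+nT))=\sum_\mu c_\mu b^{\mu n}.\]
Each $c_\mu$ is an integer multiple of $b^{-\delta(L(t+1)+p)}$, and $\sum_\mu|c_\mu|\le\|f\|_1b^{\delta L(t+1)}$. Once $n>\delta(2L(t+1)+p)+\log_b\|f\|_1$, the sign is therefore that of the highest non-zero $c_\mu$, or zero if there is none. This proves the first claim.

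For the second, store $x(t)$ with its exponents in binary. After multiplication by a power of $b$, the value $f(x(t))$ is a sum of products of $S^{O(1)}$ integers with $S^{O(1)}$ digits each. Iterated addition and multiplication are computable in logarithmic space~\cite{HAB}. Recomputing digits on demand, we obtain the sign in space polynomial in $\log S$.

The same test compares $(Mx(t))_i$ with any grid point whose exponent is $S^{O(1)}$ in modulus. Running through these points locates it in the grid, and so determines its rounding. We can therefore simulate the orbit step by step up to time $t$.\qed
\end{proof}

The algorithm first searches for a number $1\le T'\le S$ such that $w_{t+T'}=w_t$ for $N^*\le t<N^*+S$. One exists, namely $T$. Any such $T'$ is a period from $N^*$ on, because the positions tested cover all residues modulo $T$.

The word is now a lasso with $S^{O(1)}$ positions, whose letters are available by Lemma~\ref{lem:word}. We guess an accepting lasso in its product with the B\"uchi automaton, one state at a time. For an LTL formula we use the automaton of Vardi and Wolper~\cite{VW}, whose states have polynomial size and whose transitions can be checked in polynomial space. Savitch's theorem removes the nondeterminism.

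\section{Lower bounds for model checking}\label{sec:lower}

\subsection{Non-negative and generic systems}\label{sec:gates}

Fix any precision and rounding function. Some two adjacent positive intervals of the grid are rounded differently. So there are floats $0<f_0<f_1$, a point $\tau\in\Gamma$ and a rational $\varepsilon>0$ such that
\[[z]=f_0\ \text{ on }[\tau-3\varepsilon,\tau),\qquad[z]=f_1\ \text{ on }(\tau,\tau+3\varepsilon].\]
We take $\varepsilon$ to be a sufficiently small constant.

At a \emph{scale} $s$, which is a power of $b$, a bit $\beta$ is stored as $z=f_\beta s$, alongside a \emph{reference} $r=f_0s$. Since $s=r/f_0$ and $\beta s=(z-r)/(f_1-f_0)$, the product of $s$ with any affine function of the bits is a linear form in the variables. The update
\[\bigl[\,s\,(\tau+\varepsilon(\beta_1+\dots+\beta_k-\theta)/k)\,\bigr]\]
computes a conjunction for $\theta=k-\frac12$ and a disjunction for $\theta=\frac12$. For small $\varepsilon$ its coefficients are positive. The update $[s(\tau-\varepsilon)]$ produces the bit $0$, and also reproduces the reference.

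These sums are at distance at least $\varepsilon s/(2k)$ from $\tau s$, so their coefficients tolerate inverse-polynomial perturbations. By Proposition~\ref{prop:generic}, we can make such rows generic in polynomial time, using primes of polynomial magnitude, without changing signs or results.

\begin{proposition}
At every fixed precision, point-to-point reachability is PSPACE-hard for systems that are both non-negative and generic.
\end{proposition}
\begin{proof}
Take a deterministic linear bounded automaton with a unique accepting configuration, and an input word. Record the state in the scanned cell, so that the next content of each cell is a function of three adjacent cells.

Use one bit for each cell and each possible content. For each cell and each triple of contents, add a gate computing the conjunction of the three corresponding bits. Each content bit is updated to the disjunction of the gates that produce that content, or to $0$ if there are none.

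Start at scale $1$, with the initial configuration and with all conjunctions false. At time $2t$ the content bits describe the $t$-th configuration and the conjunctions are false. At odd times all content bits are false. The target is the vector describing the accepting configuration.\qed
\end{proof}

\subsection{Triangular systems}

\begin{proposition}
LTL model checking is PSPACE-hard for non-negative triangular systems, with the precision in unary.
\end{proposition}
\begin{proof}
Take a quantified Boolean formula $Q_{n-1}v_{n-1}\cdots Q_0v_0\,\psi$, and let $p=n+1$. Using a coordinate that is constantly $1$, define $c\leftarrow[c+1]$ and $X_j\leftarrow[c+b^{j+n}]$ for $0\le j\le n$. Initially $c=1$ and $X_j=b^{j+n}$.

For $t\le b^n$ we have $c(t)=t+1$ and $X_j(t)=[t+b^{j+n}]$. The target $D_j$ given by $X_j=c-1+b^{j+n}$ then holds exactly when $t+b^{j+n}$ is a float, that is, when $b^j\mid t$.

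At a time $t<b^n$, the formula $\mathsf{X}(\neg D_j\,\mathsf{U}\,D_{j+1})$ says that digit $j$ of $t$ is $b-1$. Substitute it for $v_j$ in $\psi$ to obtain $\phi_0$. If $Q_j=\exists$, put
\[\phi_{j+1}=(\mathsf{X}\neg D_{j+1})\,\mathsf{U}\,(D_j\wedge\phi_j).\]
If $Q_j=\forall$, negate both $\phi_j$ and the whole formula in this definition. At a multiple of $b^{j+1}$ below $b^n$, the formula $\phi_{j+1}$ quantifies over digit $j$. Hence $\phi_n$ holds at time $0$ if and only if the quantified formula is true.\qed
\end{proof}

\subsection{Cancellation-free systems}

A \emph{cascade} is a list $\mathcal A_0,\dots,\mathcal A_\ell$ of deterministic machines running in lock-step. Each has a finite control and one counter in $\N$, initially zero, and each control state carries an output bit. In one step, $\mathcal A_k$ reads the current output of $\mathcal A_{k-1}$ and tests its own counter for zero. It then changes state and adds $-1$, $0$ or $1$ to its counter. The machine $\mathcal A_0$ always reads $0$.

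\begin{lemma}\label{lem:cascade}
It is EXPSPACE-hard to decide whether the last machine of a cascade reaches a given state.
\end{lemma}
\begin{proof}
Call an output $1$ a \emph{pulse}. We describe machines by programs in which tests take no time, and in which $\tick(e)$ takes one step and adds $e$ to the counter.

Let $\mathcal A_0$ emit a pulse every two steps. Each of $\mathcal A_1,\dots,\mathcal A_n$ waits for its first input pulse and then repeats the following:
\begin{quote}
$\tick(0)$, entering a state that emits a pulse;\\
while no pulse is read: $\tick(1)$;\\
while the counter is positive: $\{\tick(-1)$; while no pulse is read: $\tick(0)\}$.
\end{quote}
If input pulses come every $T$ steps, the counter rises to $T-1$, and one repetition takes $T+(T-1)T=T^2$ steps. Thus, from its first pulse on, $\mathcal A_n$ emits pulses exactly every $T=2^{2^n}$ steps.

The last machine $\mathcal A_{n+1}$ waits for a pulse. It then stores a word of $2^n$ bits as its \emph{phase} $\varphi\in\{0,\dots,T-1\}$, the time elapsed since the latest pulse. It uses the following routine, which starts and ends with counter zero:
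\begin{quote}
$\tick(1)$; while no pulse is read: $\tick(1)$;\\
while the counter is positive: $\tick(-1)$;\\
while no pulse is read: $\tick(1)$;\\
while the counter is positive: $\{\tick(-1)$; $\tick(0)\}$.
\end{quote}
Starting from phase $\varphi$, the first two lines lead to phase $-\varphi\bmod T$. The third leads to phase $0$ with counter $\varphi$. The fourth leads to phase $2\varphi\bmod T$, and a pulse is read after one of its ticks exactly when $2\varphi\ge T$. So the routine removes and reveals the top bit of $\varphi$. An optional further $\tick(0)$ sets the new bottom bit.

The machine therefore has a queue of $2^n$ bits, initially zero. With a control of polynomial size, it can write an input word into the queue and simulate a deterministic Turing machine using space $2^{n-O(1)}$. The tape circulates through the queue with the head position marked. Each symbol is coded by a block whose length is a power of two, and blanks are coded by zeros.\qed
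\end{proof}

\begin{proposition}
At every fixed precision, reaching a half-space is EXPSPACE-hard for cancellation-free systems.
\end{proposition}
\begin{proof}
We simulate step $i$ of a cascade at times $3i$, $3i+1$ and $3i+2$. Each machine has three banks of variables, each computed from the preceding bank in cyclic order. Only one bank is non-zero at a time. If $\mathcal A_k$ has counter value $c_k$ at the start of step $i$, then at these times $t$ its bits and reference are stored at scale
\[s_k=b^{c_k+kt}.\]
Every bank also has a variable holding $b^{kt}$, copied from the preceding bank. To produce the factor $b^{kt}$, all rows of $\mathcal A_k$ are multiplied by $b^k$; we omit this factor below. Since $c_{k-1}\le t$, we have $s_{k-1}\le s_k$.

The first bank holds one bit for each control state, and the output bit. The second copies the state bits and adds two more:
\[\bigl[(\tau-2\varepsilon)s_k+3\varepsilon b^{kt}\bigr]\qquad\text{and}\qquad\bigl[\tau s_k+\varepsilon(2\beta-1)s_{k-1}\bigr].\]
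Here $\beta$ is the output bit of $\mathcal A_{k-1}$; for $k=0$ the second bit is simply $0$. The first bit is true exactly when $c_k=0$, and the second equals $\beta$.

The third bank has one bit $\beta_j$ for each triple $j$ consisting of a state, a test result and an input. It is computed by a conjunction, with $1-\beta$ for a negated bit. Exactly one $\beta_j$ is true. Let $e_j$ be the counter update for triple $j$. Each bit of the first bank is then computed as
\[\Bigl[s_k\sum_j\beta_j\,b^{e_j}(\tau\pm\varepsilon)\Bigr],\]
where the sign for $j$ is chosen according to the required new value of that bit. The reference uses only minus signs. This moves the whole bank to the new scale.

It remains to exclude cancellation. The rows that copy $b^{kt}$ have one term, and the zero-test row has two positive terms. The input row has the term $\tau s_k$ and two terms of modulus $O(\varepsilon)s_k$, whose total $\pm\varepsilon s_{k-1}$ is non-zero. For small $\varepsilon$, none of its partial sums vanishes. All remaining rows tolerate inverse-polynomial perturbations, and we make them generic as in Section~\ref{sec:gates}.

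The last machine reaches the given state if and only if the corresponding variable of its first bank ever exceeds that bank's reference. Lemma~\ref{lem:cascade} completes the proof, and with it the proof of Theorem~\ref{thm:main}.\qed
\end{proof}

\begin{thebibliography}{99}
\bibitem{AAOW} Akshay, S., Antonopoulos, T., Ouaknine, J., Worrell, J.: Reachability problems for Markov chains. Inf. Process. Lett. 115(2) (2015)
\bibitem{AL} Alsmann, E., Lange, M.: The computational complexity of satisfiability in state space models. arXiv:2508.18162 (2025)
\bibitem{Baier} Baier, C., Funke, F., Jantsch, S., Karimov, T., Lefaucheux, E., Ouaknine, J., Pouly, A., Purser, D., Whiteland, M.A.: Reachability in dynamical systems with rounding. In: FSTTCS 2020. arXiv:2009.13353
\bibitem{Conway} Conway, J.H.: FRACTRAN: a simple universal programming language for arithmetic. In: Open Problems in Communication and Computation. Springer (1987)
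\bibitem{GG} Gaubert, S., Gunawardena, J.: The Perron--Frobenius theorem for homogeneous, monotone functions. Trans. Amer. Math. Soc. 356 (2004)
\bibitem{HFG} Hark, M., Frohn, F., Giesl, J.: Termination of triangular polynomial loops. Formal Methods Syst. Des. 65(1) (2025)
\bibitem{HAB} Hesse, W., Allender, E., Barrington, D.A.M.: Uniform constant-depth threshold circuits for division and iterated multiplication. J. Comput. Syst. Sci. 65(4) (2002)
\bibitem{KKOW} Karimov, T., Kelmendi, E., Ouaknine, J., Worrell, J.: What's decidable about discrete linear dynamical systems? arXiv:2206.11412 (2022)
\bibitem{LOPS} Lefaucheux, E., Ouaknine, J., Purser, D., Sharifi, M.: Model checking linear dynamical systems under floating-point rounding. In: TACAS 2023. arXiv:2211.04301
\bibitem{Lipton} Lipton, R.J.: The reachability problem requires exponential space. Technical Report 62, Yale University (1976)
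\bibitem{MS} Markey, N., Schnoebelen, Ph.: Model checking a path. In: CONCUR 2003
\bibitem{Minsky} Minsky, M.L.: Computation: Finite and Infinite Machines. Prentice-Hall (1967)
\bibitem{VW} Vardi, M.Y., Wolper, P.: Reasoning about infinite computations. Inf. Comput. 115(1) (1994)
\end{thebibliography}

\end{document}
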